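\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\sO{{\mathcal O}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sI{{\mathcal I}}
\newcommand\sJ{{\mathcal J}}
\newcommand\sP{{\mathcal P}}
\newcommand\rp{{\mathbf{P}}}
\newcommand\rr{{\mathbf{R}}}
\newcommand\lotimes{\otimes^{\mathbf{L}}}
\newcommand{\pic}[1]{{\rm Pic}^0(#1)}

\title{Regularity of curves in abelian varieties via tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the bound of Lombardi and Niu for the Theta-regularity of a curve in a complex polarized abelian variety. The proof also removes the dimension of the abelian variety from the bound.
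\end{abstract}
\maketitle

\section{Introduction}
The degree of a projective curve controls the cohomology of its ideal sheaf. Indeed, Gruson, Lazarsfeld and Peskine proved that a reduced, irreducible and non-degenerate curve of degree $d$ in $\rp^n$ has Castelnuovo-Mumford regularity at most $d+2-n$ (\emph{cf}. \cite{GLP} Theorem 1.1).

On a polarized abelian variety $(X,\Theta)$ the corresponding invariant is the $\Theta$-regularity of Pareschi and Popa (\emph{cf}. \cite{PP1} Definition 6.1). To a coherent sheaf $\sF$ on $X$ one attaches the closed sets
$$V^i(\sF):=\{\alpha\in\pic{X}\,|\,H^i(X,\sF\otimes\alpha)\neq 0\}.$$
The sheaf is \emph{$M$-regular} if $V^i(\sF)$ has codimension greater than $i$ for each $i>0$, and it is \emph{$k$-$\Theta$-regular} if $\sF\otimes\Theta^{\otimes(k-1)}$ is $M$-regular. It is $I.T.0$ if it meets the stronger requirement that $V^i(\sF)=\emptyset$ for each $i>0$.

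Lombardi and Niu showed that, when $\Theta$ is globally generated and $\dim X=n$, the ideal sheaf of a reduced and irreducible curve of degree $d$ is $(n+d+1)$-$\Theta$-regular (\emph{cf}. \cite{LN1} Theorem 1.1). In this note we give a simpler proof of their theorem, which yields it in a stronger form.

\begin{theorem}\label{main}
Let $\Theta$ be an ample and globally generated line bundle on a complex abelian variety $X$ of dimension $n$. Let $C\subset X$ be a reduced and irreducible curve, $f:\widetilde{C}\longrightarrow X$ the morphism from its normalization, and $d:=\deg f^*\Theta$. Then for every ample line bundle $L$ on $X$
$$\sI_C\otimes\Theta^{\otimes d}\otimes L\quad\mbox{ is }\quad I.T.0.$$
In particular $\sI_C$ is $k$-$\Theta$-regular for all $k\geq d+2$, and so it is $(n+d+1)$-$\Theta$-regular.
\end{theorem}

If $\Theta$ is only ample, the theorem applies to the globally generated line bundle $\Theta^{\otimes 2}$. With $L=\Theta$ it gives the bound $4d+2$, in place of the bound $2n+4d+1$ of \cite{LN1}.

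The only earlier proof that we know is the one in \cite{LN1}. It reappears in \cite{LN2}, where the result is stated over any algebraically closed field; our argument uses characteristic zero. Following \cite{GLP}, that proof starts from the kernel $\sF$ of the twisted evaluation map $H^0(\widetilde{C},A)\otimes\Theta\longrightarrow f_*A\otimes\Theta$ of a line bundle $A$ on $\widetilde{C}$. Kleiman's transversality theorem and the pencil trick, applied to a family of multiplication maps, produce an $A$ for which $\sF$ is $M$-regular. The continuous global generation of $M$-regular sheaves then gives a presentation of $f_*A$, and the bound comes from a chase through the Eagon-Northcott complex of this presentation.

We keep the sheaf $\sF$ and the use of a pencil, but we look neither for generators of $\sF$ nor for a resolution of $\sI_C$. For our choice of $A$ the rank of $\sF$ is $d$, and the determinant maps $\bigwedge^d\sF$ to $\sI_C\otimes\Theta^{\otimes d}$, surjectively on higher cohomology. As $\bigwedge^d\sF$ is a summand of $\sF^{\otimes d}$, it is enough that tensoring by $\sF$ preserve $I.T.0$ sheaves. This asks less of $\sF$ than $M$-regularity. It comes down to the surjectivity of a single multiplication map, and any non-effective line bundle of degree $g(\widetilde{C})-1$ provides a suitable $A$. Beyond textbook facts we use only Mukai's inversion formula, on which the theory of $M$-regularity also rests.

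The individual tools have precedents. The Fourier-Mukai computation in Lemma \ref{tensor} is that of Pareschi and Popa in \cite{PP2} Proposition 3.1, where one of the two factors is locally free. That Tor sheaves with small support do no harm is known on projective spaces from work of Sidman \cite{Si} and Caviglia \cite{Ca}. Bounding the regularity of exterior powers through tensor powers is a standard device for vector bundles (\emph{cf}. \cite{La}). Finally, our $A$ is an Ulrich line bundle in the sense of Eisenbud and Schreyer \cite{ES}.

\section{Setting and Proof}
We keep the notation of Theorem \ref{main}, and we write $\nu:\widetilde{C}\longrightarrow C$ for the normalization and $g$ for the genus of $\widetilde{C}$. Recall that an ample line bundle on $X$ is $I.T.0$, and that its twists by elements of $\widehat{X}:=\pic{X}$ are translates of it.

Let $\sP$ be the normalized Poincar\'e bundle on $X\times\widehat{X}$, and let $p$ and $q$ be the projections to $X$ and $\widehat{X}$. Mukai's inversion formula (\cite{Mu} Theorem 2.2) states that the functors
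$$\Phi:=\rr q_*(p^*(-)\otimes\sP)\quad\mbox{ and }\quad\Psi:=\rr p_*(q^*(-)\otimes\sP)$$
between the derived categories of $X$ and $\widehat{X}$ satisfy
\begin{equation}\label{mukai}
\Psi\circ\Phi\cong(-1_X)^*[-n].
\end{equation}
By base change, the $j$-th cohomology sheaf $R^j\Phi(\sF)$ of the transform of a coherent sheaf $\sF$ is supported in $V^j(\sF)$, and $\Phi$ takes $I.T.0$ sheaves to locally free sheaves in degree zero.

We first give a condition under which tensoring by a sheaf preserves the property $I.T.0$.

\begin{lemma}\label{tensor}
Let $\sF$ be a coherent sheaf on $X$ which is locally free outside $C$ and satisfies
\begin{equation}\label{cond}
H^1(X,\sF)=0\quad\mbox{ and }\quad V^i(\sF)=\emptyset\quad\mbox{ for all }\quad i\geq 2.
\end{equation}
If a coherent sheaf $\sG$ on $X$ is $I.T.0$, then so is $\sF\otimes\sG$.
\end{lemma}
\begin{proof}
Fix $i>0$. Since $\sG$ may be replaced by $\sG\otimes\alpha$ for any $\alpha\in\widehat{X}$, it suffices to show that $H^i(X,\sF\otimes\sG)=0$. The sheaf $E:=\Phi((-1_X)^*\sG)$ is locally free, and $\sG\cong\Psi(E)[n]$ by \eqref{mukai}. The projection formula, for $p$ and then for $q$, gives
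$$H^i(X,\sF\lotimes\sG)\cong H^{n+i}(X\times\widehat{X},p^*\sF\otimes\sP\otimes q^*E)\cong H^{n+i}(\widehat{X},\Phi(\sF)\otimes E).$$
By \eqref{cond} we have $R^b\Phi(\sF)=0$ for $b\geq 2$, while the support of $R^1\Phi(\sF)$ misses the origin and so has dimension at most $n-1$. Thus $H^a(\widehat{X},R^b\Phi(\sF)\otimes E)=0$ whenever $a+b>n$, and the groups displayed above vanish.

To pass to the ordinary tensor product, consider the spectral sequence
$$E_2^{a,-b}=H^a(X,{\mathcal Tor}_b(\sF,\sG))\quad\Longrightarrow\quad H^{a-b}(X,\sF\lotimes\sG).$$
The differentials arriving at $E_r^{i,0}$ are zero because there are no terms with $b<0$. The one leaving it, for $r\geq 2$, lands in a subquotient of $H^{i+r}(X,{\mathcal Tor}_{r-1}(\sF,\sG))$, which is zero because the higher Tor sheaves are supported on $C$. Hence $H^i(X,\sF\otimes\sG)=E_\infty^{i,0}=0$.
\end{proof}

Let now $A$ be a line bundle on $\widetilde{C}$ such that $f_*A$ is globally generated. Twisting its evaluation map by $\Theta$, we define a sheaf $\sF_A$ by the exact sequence
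\begin{equation}\label{kernel}
0\longrightarrow\sF_A\longrightarrow H^0(\widetilde{C},A)\otimes\Theta\longrightarrow f_*A\otimes\Theta\longrightarrow 0.
\end{equation}
Outside $C$ the first map is an isomorphism, so that $\sF_A$ is locally free there.

\begin{prop}\label{det}
Set $h:=h^0(\widetilde{C},A)$. If $\sF_A$ satisfies \eqref{cond}, then $\sI_C\otimes\Theta^{\otimes h}\otimes L$ is $I.T.0$ for every ample line bundle $L$ on $X$.
\end{prop}
\begin{proof}
Starting from $\sG=L$ and applying Lemma \ref{tensor} $h$ times, we find that $\sF_A^{\otimes h}\otimes L$ is $I.T.0$. In characteristic zero antisymmetrization splits the quotient map $\sF_A^{\otimes h}\longrightarrow\bigwedge^h\sF_A$. Therefore $(\bigwedge^h\sF_A)\otimes L$ is $I.T.0$ too.

The $h$-th exterior power of the inclusion in \eqref{kernel} is a morphism
$$\delta:{\textstyle\bigwedge^h}\sF_A\longrightarrow\Theta^{\otimes h},$$
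whose image we write as $\sJ\otimes\Theta^{\otimes h}$ for an ideal sheaf $\sJ$. It is an isomorphism outside $C$, so its kernel is supported on $C$. At each point of $C$ the fiber of $f_*A$ is non-zero, so the inclusion in \eqref{kernel} has rank less than $h$ on fibers and $\delta$ vanishes at that point. As $C$ is reduced, this gives $\sJ\subset\sI_C$.

At a smooth point $x$ of $C$ the stalk of $f_*A\otimes\Theta$ is isomorphic to $\sO_{C,x}$. Choose a basis $e_1,\ldots,e_h$ of the stalk of $H^0(\widetilde{C},A)\otimes\Theta$ such that $e_1$ maps to a generator. After subtracting multiples of $e_1$, we may assume that $e_2,\ldots,e_h$ map to zero. Then
$$(\sF_A)_x=\sI_{C,x}\,e_1\oplus\sO_{X,x}\,e_2\oplus\cdots\oplus\sO_{X,x}\,e_h,$$
whence $\sJ_x=\sI_{C,x}$. So $\sI_C/\sJ$ has finite support.

It follows that the twists of $\ker\delta$ have no cohomology in degree $\geq 2$, and those of $\sI_C/\sJ$ have none in degree $\geq 1$. For all $i>0$ and $\alpha\in\widehat{X}$, both maps
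$$H^i\big(({\textstyle\bigwedge^h}\sF_A)\otimes L\otimes\alpha\big)\longrightarrow H^i(\sJ\otimes\Theta^{\otimes h}\otimes L\otimes\alpha)\longrightarrow H^i(\sI_C\otimes\Theta^{\otimes h}\otimes L\otimes\alpha)$$
are therefore surjective. The first group is zero, and hence so is the last.
\end{proof}

It remains to find a line bundle $A$ with $h=d$ to which Proposition \ref{det} applies.

\begin{prop}\label{ulrich}
Let $B$ be a line bundle on $\widetilde{C}$ with $H^0(\widetilde{C},B)=H^1(\widetilde{C},B)=0$, and set $A:=B\otimes f^*\Theta$. Then $h^0(\widetilde{C},A)=d$, the sheaf $f_*A$ is globally generated, and $\sF_A$ satisfies \eqref{cond}.
\end{prop}
\begin{proof}
Since $\Theta$ is globally generated, it has two sections $s,t$ with no common zero on $C$. They define a finite morphism $\pi:C\longrightarrow\rp^1$ of degree $d$ with $\pi^*\sO_{\rp^1}(1)\cong\Theta|_C$. The vector bundle $\pi_*\nu_*B$ on $\rp^1$ has rank $d$ and no cohomology. Being a sum of line bundles, it is $\sO_{\rp^1}(-1)^{\oplus d}$, and so
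\begin{equation}\label{trivial}
\pi_*\nu_*A\cong\sO_{\rp^1}^{\oplus d}.
\end{equation}
In particular $h^0(\widetilde{C},A)=d$. Moreover $\sO_C^{\oplus d}\cong\pi^*\pi_*\nu_*A\longrightarrow\nu_*A$ is surjective because $\pi$ is finite, so $f_*A$ is globally generated.

By \eqref{kernel}, the group $H^1(X,\sF_A)$ is the cokernel of the multiplication map
$$H^0(\widetilde{C},A)\otimes H^0(X,\Theta)\longrightarrow H^0(\widetilde{C},A\otimes f^*\Theta).$$
Under \eqref{trivial}, the restriction of this map to $H^0(\widetilde{C},A)\otimes\langle s,t\rangle$ becomes the isomorphism
$$H^0(\sO_{\rp^1}^{\oplus d})\otimes H^0(\sO_{\rp^1}(1))\longrightarrow H^0(\sO_{\rp^1}(1)^{\oplus d}).$$
Thus $H^1(X,\sF_A)=0$.

For $i\geq 2$ and $\alpha\in\widehat{X}$, the sequence \eqref{kernel} gives
$$H^i(X,\sF_A\otimes\alpha)\cong H^{i-1}\big(\widetilde{C},B\otimes f^*(\Theta^{\otimes 2}\otimes\alpha)\big).$$
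The line bundle $\Theta^{\otimes 2}\otimes\alpha$ is a translate of $\Theta^{\otimes 2}$, hence globally generated, so its pull-back is $\sO_{\widetilde{C}}(D)$ for an effective divisor $D$. The group on the right is then a quotient of $H^{i-1}(\widetilde{C},B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The effective classes form a subset of dimension at most $g-1$ of the $g$-dimensional variety ${\rm Pic}^{g-1}(\widetilde{C})$. Let $B$ be any line bundle outside this subset. Then $h^1(\widetilde{C},B)=h^0(\widetilde{C},B)=0$ by Riemann-Roch, and Propositions \ref{ulrich} and \ref{det} show that $\sI_C\otimes\Theta^{\otimes d}\otimes L$ is $I.T.0$ for every ample $L$. For $k\geq d+2$ we may take $L=\Theta^{\otimes(k-d-1)}$, so that $\sI_C\otimes\Theta^{\otimes(k-1)}$ is $I.T.0$ and in particular $M$-regular.
\end{proof}

\end{document}
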